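# On Approximating Rectilinear Steiner Arborescences in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the rectilinear Steiner arborescence problem. Given $n$ terminals in $\mathbb R^d$, the task is to find a network of axis-parallel segments of minimum total length that joins every terminal to the origin by an $\ell_1$-shortest path. In the plane, the problem has a $2$-approximation algorithm [Rao, Sadayappan, Hwang, and Shor, 1992] and a PTAS [Lu and Ruan, 2000; Zachariasen, 2000], and it is $\mathsf{NP}$-hard [Shi and Su, 2006]. Already for $d=3$, however, the best known ratio is $O(\log n)$, and it has been open whether a constant ratio is possible.

In this paper, we answer this question affirmatively. We give a deterministic $O(\log d)$-approximation algorithm whose running time is polynomial even if $d$ is part of the input. In particular, the problem has a constant-factor approximation in every fixed dimension. As a consequence, the ratio for the generalized minimum Manhattan network problem in fixed dimension $d\ge3$ improves from $O(\log^{d+1}n)$ to $O(\log^d n)$.

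## 1 Introduction

The Rectilinear Steiner Arborescence (RSA) problem asks for the cheapest shortest-path tree in the $\ell_1$-metric when Steiner points are allowed. It goes back to Nastansky, Selkow, and Stewart [16]. Its main application is in chip design, where a signal should reach every sink along a shortest route and the total wire length should be small [3]. In higher dimensions, it models the reconstruction of evolutionary trees under irreversible mutations, with one coordinate per character [14].

The planar case is well understood. Rao, Sadayappan, Hwang, and Shor [17] gave a greedy $2$-approximation algorithm. Later, Lu and Ruan [13] and Zachariasen [20] obtained polynomial time approximation schemes (PTASs) based on the technique of Arora [1], and Shi and Su [19] proved $\mathsf{NP}$-hardness.

Much less is known for $d\ge3$. Rao et al. also showed how to turn an ordinary Steiner tree into an arborescence that is longer by a factor of $O(\log n)$. Das, Fleszar, Kobourov, Spoerhase, Veeramoni, and Wolff [4] extended this to higher dimensions, and to our knowledge their ratio of $O(\log n)$ has not been improved. No comparison with ordinary Steiner trees can do better, since the two optima can differ by a factor of $\Omega(\log n)$ even in the plane [17].

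The planar approximation schemes do not carry over directly either. In the plane, the points where a solution crosses a side of a square are totally ordered, so all crossing paths can be rerouted through the smallest one. In higher dimensions, the crossing points on a facet can be pairwise incomparable, and their coordinate-wise minimum may have no cheap connection to the origin.

Das et al. [4] raised the question of a constant-factor approximation for $d\ge3$, and noted that it would improve their bound for Manhattan networks. This is the question that we settle.

### 1.1 Our contribution

We present a deterministic polynomial time $O(\log d)$-approximation algorithm for RSA in $\mathbb R^d$. The terminals may lie in arbitrary orthants. The ratio is constant for every fixed $d$, and it is $o(\log n)$ whenever $d=n^{o(1)}$.

Our dynamic program is loosely modeled on the approach of Khan, Subramanian, Widmann, and Wiese [10] to stabbing rectilinear polygons, which builds on [5, 11]. They decompose the instance hierarchically. A cell of their dynamic program consists of a region together with a few long segments that were selected at coarser levels and that can serve small objects in the region. The auxiliary segments added at each level are charged to pieces of the optimum *of the same level*. Hence, the losses do not add up over the levels.

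We work with a hierarchical clustering of the terminals. The role of a long segment is played by the *spine* of a cluster. Intuitively, we sweep the hyperplane $x_1+\dots+x_d=t$ towards the origin, and the spine follows the coordinate-wise minimum of those terminals of the cluster that have been swept so far. If a small cluster lies close to the spine of a much larger one, it can be attached there, and all levels in between can be skipped. Since the spine is determined by the input, our dynamic program only needs to remember one ancestor cluster. We call its output a *skeleton*.

The main step is to show that some skeleton has weight $O(\mathrm{OPT})$, with a constant that does not depend on $d$. For stabbing, the level of an optimal segment is given by its length. We instead give a level to each *point* of the optimum, according to how isolated it is in its cross-section with the sweep hyperplane. We prove that a cluster of scale $s$ is needed only if two optimal paths pass near it at distance $\Theta(s)$ from each other. Then we charge all such clusters to the points of the optimum of the corresponding level.

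Finally, we turn the skeleton into an arborescence. Building all spines directly would lose a factor of $d$. Instead, we use the skeleton only to order the terminals, and we compute the best binary tree that respects this order. An argument with randomly shifted grids shows that this loses only a factor of $O(\log d)$.

We have not optimized the constants, which are large. Whether there is a PTAS for fixed $d\ge3$ remains open.

### 1.2 Other related work

RSA is a geometric case of Directed Steiner Tree, for which Charikar et al. [2] gave an $O(n^\varepsilon)$-approximation for $n$ terminals and any fixed $\varepsilon>0$. For planar RSA, Fomin, Lokshtanov, Kolay, Panolan, and Saurabh [6] gave a subexponential exact algorithm, Mielewczyk, Palios, and Żyliński [15] gave a PTAS for several roots, and Kantor and Kutten [9] determined the online competitive ratio. Mahapatra, Narayanan, and Narayanaswamy [14] studied parameterized algorithms for terminals in $\{0,1\}^d$.

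We use several known tools. Measuring an arborescence by its cross-sections and merging terminals along a linear order both go back to Rao et al. [17]. Placing Steiner points at coordinate-wise minima is standard, see, e.g., [14, 15]. Our clustering is the usual hierarchy of nets [8, 12], and our levels come from the farthest-point traversal of Gonzalez [7]. Building a binary tree from random priorities follows the idea behind treaps [18].

## 2 Preliminaries

All distances and diameters are measured in the $\ell_1$-norm $\|\cdot\|$, and logarithms are to base $2$. A *network* is a finite union of axis-parallel segments.

**Definition 1.** An instance of RSA is a set $P\subseteq\mathbb Z^d$ of $n\ge2$ *terminals*, encoded in binary. A network is *feasible* if, for each $p\in P$, it contains a path of length $\|p\|$ from $p$ to the origin. The objective is to find a feasible network of minimum length. We denote this length by $\mathrm{OPT}$.

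Rational inputs can be scaled to be integral. Any feasible network contains a feasible tree, namely a shortest-path tree from the origin. The next lemma lets us work in a single orthant.

**Lemma 2.** *By doubling $d$, and without any loss in the approximation ratio, we can assume that $P\subseteq\mathbb Z_{\ge0}^d$ and $d\ge2$.*

We make this assumption in Sections 3 and 4. For a point $x$ and a finite nonempty set $X$, we write

- $x^+$ for the coordinate-wise maximum of $x$ and $0$,
- $h(x):=\sum_i x_i$ for the *height* of $x$,
- $\bigwedge X$ for the coordinate-wise minimum of $X$, and
- $\omega(X):=\sum_i(\max_{x\in X}x_i-\min_{x\in X}x_i)$ for the *span* of $X$.

Let $\Delta:=\max_{p\in P}h(p)$, so that $\Delta\le\mathrm{OPT}$. Splitting $x-y$ into its positive and negative part gives

$$\|x-y\|=h(y)-h(x)+2\|(x-y)^+\|.\tag{1}$$

The following facts are checked coordinate by coordinate.

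- **(S1)** If $x\in X$, then $\|x-\bigwedge X\|\le\omega(X)$.
- **(S2)** $\omega(\{q_1,\dots,q_m\})\le\sum_{j<m}\|q_j-q_{j+1}\|$.
- **(S3)** If every point of $X$ is within distance $\lambda$ of some point of $Y$, then $\omega(X)\le\omega(Y)+2d\lambda$.

## 3 Skeleton of weight $O(\mathrm{OPT})$

In this section, we define skeletons and compute one of small weight.

Let $\ell\ge1$ be the smallest integer with $2^\ell>\operatorname{diam}(P)$. Since $\operatorname{diam}(P)\le2\Delta$, we have $2^\ell\le4\Delta$. Set $P_0:=P$. For $j=1,\dots,\ell$, let $P_j$ be an inclusion-wise maximal subset of $P_{j-1}$ with pairwise distances at least $2^j$. Assign each point of $P_{j-1}$ to a nearest point of $P_j$, which is at distance less than $2^j$. Note that $|P_\ell|=1$.

The assignments define a rooted tree whose nodes are the pairs $A=(c,j)$ with $c\in P_j$. We call such a node a *cluster* with *center* $c_A:=c$ and *scale* $s_A:=2^j$. The leaves are the terminals. We also write $A$ for the set of terminals below $A$, but clusters of different scales count as different even if these sets agree. Distinct clusters of the same scale $s$ have centers at distance at least $s$. By a geometric sum,

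$$\|p-c_A\|<2s_A\ \text{ for all }p\in A,\qquad\text{and hence}\qquad\operatorname{diam}(A)<4s_A.\tag{2}$$

For each cluster $A$, fix a terminal $b_A\in A$ of minimum height.

**Definition 3.** A cluster $A$ is *supported* by a proper ancestor $B$ if

$$\|(b_A-p)^+\|\le8s_A\qquad\text{for all }p\in B\text{ with }h(p)\ge h(b_A).$$

A *skeleton* is a set $\mathcal S$ of clusters that contains the root and all leaves, and in which every cluster other than the root is supported by its lowest proper ancestor in $\mathcal S$. Its *weight* is $w(\mathcal S):=\sum_{A\in\mathcal S}s_A$.

To see the connection to spines, consider the point $\bigwedge\{p\in B:h(p)\ge h(b_A)\}$ on the spine of $B$. It lies below all terminals of $A$. If $B$ supports $A$, then it is also within $8s_A$ of $b_A$ in each coordinate, however large $B$ is.

We compute a lightest skeleton by dynamic programming. There is a cell $\mathrm{DP}(A,B)$ for each cluster $A$ and each proper ancestor $B$ of $A$. It stores the minimum weight needed in the subtree of $A$, given that $B$ is the lowest selected proper ancestor of $A$. Its value is the minimum over the following operations, or $\infty$ if neither applies. Both sums range over the children $A'$ of $A$.

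1. *Select operation.* If $B$ supports $A$, we can select $A$, at cost $s_A+\sum_{A'}\mathrm{DP}(A',A)$.
2. *Skip operation.* If $A$ is not a leaf, we can skip $A$, at cost $\sum_{A'}\mathrm{DP}(A',B)$.

**Lemma 4.** *A skeleton of minimum weight can be computed in polynomial time.*

### 3.1 Analysis

Fix an optimal network, and in it one shortest path from each terminal to the origin. Extend all these paths by the segment from the origin to $(-\Delta,0,\dots,0)$. No coordinate increases along such a path. So for each $p\in P$ and $t\in[-\Delta,h(p)]$, the path of $p$ has a unique point $p(t)$ of height $t$, and

$$p(t)\le p\ \text{ coordinate-wise},\qquad\|p(t)-p(t')\|=|t-t'|.\tag{3}$$

For $t\in[-\Delta,\Delta]$, define the *cross-section* $X_t:=\{p(t):p\in P,\ h(p)\ge t\}$. The height changes at unit rate along every axis-parallel segment. Therefore,

$$\int_{-\Delta}^{\Delta}|X_t|\,dt\le\mathrm{OPT}+\Delta\le2\,\mathrm{OPT}.\tag{4}$$

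We call a cluster $C$ *forked* if there are terminals $q\in C$ and $p\in P$ with $h(p)\ge h(q)$ and

$$8s_C\le\|p(h(q))-q\|<16s_C.$$

Let $\mathcal S^*$ consist of the root, the leaves, and all forked clusters. Intuitively, if several consecutive ancestors of a cluster are not forked, then all optimal paths that come near the cluster must pass very close to it. This allows us to skip these ancestors.

**Lemma 5.** *The set $\mathcal S^*$ is a skeleton.*

To bound its weight, we assign levels to the points of the optimum. For each $t$, we list the points of $X_t$ by farthest-point traversal. The first point gets the *radius* $\infty$. In each further step, we take a point $x$ that is farthest from the set of points listed so far, and its radius $r_t(x)$ is this distance. The first point is chosen, and ties are broken, according to a fixed numbering of the terminals. The radii do not increase along the list, which yields two properties.

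- **(R1)** Distinct points $x,y\in X_t$ satisfy $\|x-y\|\ge\min\{r_t(x),r_t(y)\}$.
- **(R2)** For each $x\in X_t$ and $\lambda>0$, there is a point $z\in X_t$ with $r_t(z)\ge\lambda$ and $\|x-z\|<\lambda$.

For each scale $s$, we define

$$Z_t(s):=\{z\in X_t:s/4\le r_t(z)\le128s\},\qquad m(s):=\int_{-\Delta}^{\Delta}|Z_t(s)|\,dt.$$

The integrand is piecewise constant, since the paths are piecewise linear. One can think of $m(s)$ as the length of the part of the optimum that belongs to level $s$. A point of $X_t$ lies in $Z_t(s)$ for at most ten scales $s$, so (4) gives

$$\sum_s m(s)\le20\,\mathrm{OPT}.\tag{5}$$

The next lemma states that each level of the optimum pays for the forked clusters of that level.

**Lemma 6.** *Let $\mathcal F$ be the set of forked clusters of scale $s$. Then $s\,|\mathcal F|\le1252\,m(s)$.*

By (5), the forked clusters have total weight $O(\mathrm{OPT})$. The root has weight $2^\ell\le4\,\mathrm{OPT}$, and the leaves have total weight $n$. The open balls of radius $1/2$ around the nonzero terminals are disjoint, and each of them contains length at least $1/2$ of the optimum. Thus $n\le2(n-1)\le4\,\mathrm{OPT}$. Altogether, $w(\mathcal S^*)=O(\mathrm{OPT})$, and Lemmas 4 and 5 yield the following theorem.

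**Theorem 7.** *In polynomial time, we can compute a skeleton of weight $O(\mathrm{OPT})$, where the hidden constant does not depend on $d$.*

## 4 $O(\log d)$-approximation algorithm

In this section, we turn a skeleton $\mathcal S$ into a feasible network. We view $\mathcal S$ as a tree in which the parent of a cluster is its lowest proper ancestor in $\mathcal S$. Throughout this section and Appendix C, all clusters, children, and ancestors refer to this tree.

We sort the children $A$ of each cluster by non-increasing $h(b_A)$. Let $p_1,\dots,p_n$ be the resulting left-to-right order of the terminals. An *interval* is a nonempty set of consecutive terminals, so every cluster is an interval. For $k\in\{2,\dots,n\}$, *gap* $k$ is the position between $p_{k-1}$ and $p_k$. It is an *inner gap* of each interval that contains both terminals.

A *merge tree* is a binary tree of intervals, obtained by recursively splitting $P$ at inner gaps until only single terminals remain. For each gap $k$, exactly one node $I_k$ is split at $k$. We denote its left and right part by $I_k^-$ and $I_k^+$.

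Each merge tree yields a feasible network. We place every node $I$ at the point $\bigwedge I$, join it to its parent by a shortest rectilinear path, and join the root to the origin in the same way. No coordinate increases on the resulting route from a terminal to the origin. The *cost* of the merge tree is the total length of these paths.

**Lemma 8.** *The cost of a merge tree equals $h(p_1)+\sum_{k=2}^n\|p_k-\bigwedge I_k\|$. A merge tree of minimum cost can be computed in polynomial time.*

Our algorithm computes the skeleton from Theorem 7, orders the terminals as above, and outputs the network of a cheapest merge tree.

### 4.1 Analysis

It suffices to show that some merge tree is cheap, and we construct one at random. The algorithm itself does not use randomness.

For a gap $k$, let $B_k$ be the lowest cluster that contains both $p_{k-1}$ and $p_k$. Let $A_k^-$ and $A_k^+$ be the children of $B_k$ that contain $p_{k-1}$ and $p_k$, respectively. We define

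$$\sigma_k:=s_{A_k^+},\qquad\tau_k:=s_{B_k},\qquad g_k:=\operatorname{diam}(A_k^-\cup A_k^+)+s_{A_k^-}+s_{A_k^+},$$

and we call $g_k$ the *length* of the gap. The children of a cluster follow its spine, so the total length of the gaps is small.

**Lemma 9.** $\sum_{k=2}^n g_k\le30\,w(\mathcal S)$.

Gap lengths also control the span of an interval. Here, gaps inside small clusters can be ignored at an additive cost.

**Lemma 10.** *For each interval $I$ and each $R>0$, we have $\omega(I)\le8R+\sum_k g_k$, where the sum ranges over the inner gaps $k$ of $I$ with $\tau_k>R/d$.*

For each $R\in\{1,2,4,\dots\}$, we take the gaps with $\tau_k>R/d$ and lay them out in their order, end to end on the real line, as half-open segments of lengths $g_k$. We overlay a grid of spacing $R$ with a uniformly random offset. A gap is *$R$-marked* if its segment contains a grid point. Then

$$\Pr[k\text{ is }R\text{-marked}]\le g_k/R.\tag{6}$$

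If an interval $I$ has no $R$-marked inner gap, then the sum in Lemma 10 is less than $R$, and therefore

$$\omega(I)\le9R.\tag{7}$$

The *priority* $\pi_k$ of gap $k$ is the largest $R$ for which $k$ is $R$-marked. For $R=\max\{s_{A_k^-},s_{A_k^+}\}$ we have $g_k\ge R$ and $\tau_k>R$, so $k$ is always $R$-marked. Hence,

$$\max\{s_{A_k^-},s_{A_k^+}\}\le\pi_k<d\tau_k.\tag{8}$$

We could split every interval at a gap of highest priority. By (6) and (7), we would then charge each gap $O(g_k)$ in expectation for every scale between $\sigma_k$ and $d\tau_k$. This range includes all the levels that the skeleton skipped. To avoid paying for them, we let the gaps of intermediate priority use the spine of $B_k$.

Formally, gap $k$ is *promoted* if $d\sigma_k\le\pi_k\le\tau_k/2$. Its *rank* is

$$\rho_k:=\begin{cases}\tau_k/2&\text{if }k\text{ is promoted},\\ \pi_k&\text{otherwise}.\end{cases}$$

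Note that $\rho_k$ is a power of two and $\rho_k\ge\pi_k$. Our merge tree splits each interval at its *rightmost inner gap of maximum rank*.

**Lemma 11.** *For every choice of the offsets, this merge tree has the following properties.*

*(i) Every gap $k$ satisfies $\omega(I_k)\le18\rho_k$.*

*(ii) Every promoted gap $k$ satisfies $I_k\subseteq B_k$ and $\|p_k-\bigwedge I_k\|\le12d\sigma_k+\omega(I_k^+)$.*

The term $12d\sigma_k$ is harmless, because gap $k$ is promoted with probability only $O(g_k/(d\sigma_k))$. For a gap that is not promoted, only $O(\log d)$ priorities are possible, and each contributes $O(g_k)$ in expectation. This leads to the following bound.

**Lemma 12.** *There is a merge tree of cost at most $\Delta+O(\log d)\cdot w(\mathcal S)$.*

Since $\Delta\le\mathrm{OPT}$, our main result follows from Theorem 7 and Lemmas 2, 8, and 12.

**Theorem 13.** *There is a deterministic $O(\log d)$-approximation algorithm for RSA in $\mathbb R^d$, $d\ge2$, whose running time is polynomial in $n$, $d$, and the encoding length of the coordinates. In particular, RSA has a constant-factor approximation in every fixed dimension.*

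## 5 Consequences and limits

### 5.1 Manhattan networks

In the Generalized Minimum Manhattan Network (GMMN) problem, we are given $n$ pairs of points in $\mathbb R^d$. We seek a shortest network that contains an $\ell_1$-shortest path for each pair. An instance is *$j$-separated* if there are numbers $a_1,\dots,a_j$ such that, for each pair and each $i\le j$, the number $a_i$ lies weakly between the $i$-th coordinates of the two points. Every instance is $0$-separated.

**Theorem 14** ([4, Section 3 of the arXiv version])**.** *Let $1\le j\le d$. A $\beta(n)$-approximation algorithm for $j$-separated GMMN yields an $O(\beta(n)\log n)$-approximation algorithm for $(j-1)$-separated GMMN.*

Das et al. also reduce $d$-separated instances to RSA at a loss of a factor of $2^d$. We recall their argument in Appendix D. With Theorem 13 in place of the $O(\log n)$-approximation for RSA, their ratio of $O(\log^{d+1}n)$ improves as follows.

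**Corollary 15.** *For every fixed $d\ge3$, there is a polynomial time $O(\log^d n)$-approximation algorithm for GMMN in $\mathbb R^d$.*

### 5.2 Lower bound for skeletons

The dimension enters our ratio only through Lemma 12, and the factor $\log d$ in that lemma is best possible.

**Proposition 16.** *For each $d\ge2$, there is an instance with $\Delta<d$ that has a skeleton of weight $O(d)$ and satisfies $\mathrm{OPT}\ge d\ln d$.*

This is not a hardness result. It shows that proving a ratio of $o(\log d)$ requires a stronger lower bound on $\mathrm{OPT}$ than $\Delta$ and the weight of a lightest skeleton.

## A Missing proofs from Section 2

### A.1 Proof of Lemma 2

Define $\varphi:\mathbb R^d\to\mathbb R_{\ge0}^{2d}$ by $\varphi(x):=(x^+,(-x)^+)$, and $\psi:\mathbb R^{2d}\to\mathbb R^d$ by $\psi(u,v):=u-v$. Both maps fix the origin, and we have $\psi(\varphi(x))=x$ and $\|\varphi(x)\|=\|x\|$. Each of them sends an axis-parallel segment to a path of at most two axis-parallel segments with the same total length.

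Hence, $\varphi$ maps feasible networks for $P$ to feasible networks for $\varphi(P)$, and $\psi$ maps feasible networks for $\varphi(P)$ to feasible networks for $P$. Neither map increases the length. So we can solve the instance $\varphi(P)$ and apply $\psi$ to the result. ∎

## B Missing proofs from Section 3

### B.1 Proof of Lemma 4

Call a set $\mathcal Q$ of clusters in the subtree of $A$ *valid for $(A,B)$* if it contains all leaves of this subtree and each of its members is supported by its lowest proper ancestor in $\mathcal Q\cup\{B\}$.

A set that contains $A$ is valid exactly if $B$ supports $A$ and its restriction to the subtree of each child $A'$ is valid for $(A',A)$. A set that does not contain $A$ is valid exactly if $A$ is not a leaf and each such restriction is valid for $(A',B)$. By induction on the scale, $\mathrm{DP}(A,B)$ is the minimum weight of a valid set.

A lightest skeleton therefore consists of the root $B$ and a lightest valid set for $(A,B)$ for each child $A$ of the root. There are at most $n(\ell+1)^2$ cells, and $\ell\le\log(4\Delta)$. Testing whether $B$ supports $A$ takes $O(nd)$ arithmetic operations. ∎

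### B.2 Proof of Lemma 5

Let $A\in\mathcal S^*$ be different from the root, and let $B$ be its lowest proper ancestor in $\mathcal S^*$. Put $q:=b_A$, and take any $p\in B$ with $h(p)\ge h(q)$. Let $x:=p(h(q))$ and $\delta:=\|x-q\|$. By (3), we have $\|x-p\|=h(p)-h(q)\le\|p-q\|$. With (2), this gives

$$\delta\le2\|p-q\|<8s_B.$$

Suppose that $\delta\ge16s_A$. Then the power of two $s$ with $8s\le\delta<16s$ satisfies $s_A<s<s_B$. The ancestor of $A$ of scale $s$ contains $q$, so it is forked. This contradicts the choice of $B$.

Thus $\delta<16s_A$. Since $x\le p$ and $h(x)=h(q)$, equation (1) yields

$$\|(q-p)^+\|\le\|(q-x)^+\|=\delta/2<8s_A.$$

Hence $B$ supports $A$. ∎

### B.3 Proof of Lemma 6

Let $\mathcal F'\subseteq\mathcal F$ be an inclusion-wise maximal subset whose centers have pairwise distances at least $38s$. We first bound $|\mathcal F'|$ and then $|\mathcal F|$. Since $s/4\le\Delta$, the point $p(t)$ is defined for every terminal $p$ and all $t\in[-s/4,h(p)]$.

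**Step 1: bounding $|\mathcal F'|$.** Let $C\in\mathcal F'$, and let $q\in C$ and $p\in P$ witness that $C$ is forked. Consider any $t\in[h(q)-s/4,h(q)]$. By (3),

$$7.5s\le\|p(t)-q(t)\|<16.5s.$$

By (R2), there are points $z,z'\in X_t$ of radius at least $s/4$ with $\|z-q(t)\|<s/4$ and $\|z'-p(t)\|<s/4$. They are distinct, and $\|z-z'\|<17s$. By (R1), one of them has radius less than $17s$ and so lies in $Z_t(s)$. Both are at distance less than $2s+16s+s/4+s/4<19s$ from $c_C$.

So the open ball of radius $19s$ around $c_C$ meets $Z_t(s)$ for all $t$ in a range of length $s/4$. These balls are disjoint for different $C\in\mathcal F'$. Therefore,

$$|\mathcal F'|\cdot s/4\le m(s).\tag{9}$$

**Step 2: bounding $|\mathcal F|$.** By maximality, we can assign to each $C\in\mathcal F$ a *leader* $C'\in\mathcal F'$ with $\|c_C-c_{C'}\|<38s$. Call $C\in\mathcal F$ *active at $t$* if $t\in[h(c_C)-s/4,h(c_C)]$.

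Fix $t$. For each active $C$, we apply (R2) with $\lambda=s/4$ to the point $c_C(t)$. This gives a point $z_C\in X_t$ with $r_t(z_C)\ge s/4$ and $\|z_C-c_C\|<s/2$. The centers are at least $s$ apart, so the points $z_C$ are distinct. Hence at most $|Z_t(s)|$ active clusters have $r_t(z_C)\le128s$.

If two active clusters $C$ and $D$ have the same leader, then $\|z_C-z_D\|<77s$. By (R1), each leader thus has at most one active cluster with $r_t(z_C)>128s$. Moreover, the leader $C'$ of an active cluster satisfies $|t-h(c_{C'})|<39s$. So the number of clusters that are active at $t$ is at most

$$|Z_t(s)|+\bigl|\{C'\in\mathcal F':|t-h(c_{C'})|<39s\}\bigr|.$$

Integrating over $t$ and using (9), we obtain

$$|\mathcal F|\cdot s/4\le m(s)+78s\,|\mathcal F'|\le313\,m(s).\qquad∎$$

## C Missing proofs from Section 4

We repeatedly use that two clusters with a common terminal lie on one root-to-leaf path. In particular, if a cluster $B$ contains a terminal in a cluster $A$ and a terminal outside $A$, then $B$ is a proper ancestor of $A$.

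### C.1 Proof of Lemma 8

The path from a node $I$ to its parent $I'$ has length $h(\bigwedge I)-h(\bigwedge I')$. The path from the root to the origin has length $h(\bigwedge P)$. In the sum of these lengths, every node occurs once with a positive sign, and every inner node occurs twice with a negative sign. So the cost is

$$\sum_{k=1}^n h(p_k)-\sum_{k=2}^n h\Bigl(\bigwedge I_k\Bigr).$$

The claimed formula follows, since $\bigwedge I_k\le p_k$.

To minimize the cost, we maximize the second sum. Let $f(I):=0$ if $|I|=1$. Otherwise, let $f(I):=h(\bigwedge I)+\max\{f(I^-)+f(I^+)\}$, where the maximum is over all splits of $I$ at an inner gap. Then $f(P)$ is the desired maximum. All values, and an optimal tree, can be computed with $O(n^3+n^2d)$ arithmetic operations. ∎

### C.2 Proof of Lemma 9

Fix a gap $k$, write $A^\pm:=A_k^\pm$, and let $\eta_k:=h(b_{A^-})-h(b_{A^+})$. By our ordering, $\eta_k\ge0$. Since $B_k$ supports $A^+$, we have $\|(b_{A^+}-b_{A^-})^+\|\le8s_{A^+}$. So (1) gives $\|b_{A^+}-b_{A^-}\|\le\eta_k+16s_{A^+}$, and with (2) we get

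$$g_k\le\eta_k+5s_{A^-}+21s_{A^+}.$$

For a fixed cluster $B$, the values $\eta_k$ of the gaps with $B_k=B$ telescope to at most $\operatorname{diam}(B)<4s_B$. Each cluster occurs at most once as $A_k^-$ and at most once as $A_k^+$. Hence, the total is at most $(4+5+21)\,w(\mathcal S)$. ∎

### C.3 Proof of Lemma 10

Cut $I$ at all inner gaps with $\tau_k>R/d$. Let $J_1,\dots,J_m$ be the resulting intervals from left to right, and let $q_j$ be the first terminal of $J_j$.

We first show that $\operatorname{diam}(J_j)\le4R/d$. This is clear if $|J_j|=1$. Otherwise, let $B$ be the lowest cluster containing $J_j$. Then $J_j$ meets two children of $B$, so it has an inner gap $k$ with $B_k=B$. Hence $s_B\le R/d$, and (2) gives the bound.

Next, let $k$ be the gap between $J_j$ and $J_{j+1}$. Then $q_{j+1}=p_k\in A_k^+$, and we claim that $q_j\in A_k^-$. Both $J_j$ and $A_k^-$ end with $p_{k-1}$. So if the claim fails, the gap $k'$ immediately before $A_k^-$ is an inner gap of $J_j$. But $B_{k'}$ is a proper ancestor of $A_k^-$, which gives $\tau_{k'}\ge\tau_k>R/d$, a contradiction. Therefore $\|q_j-q_{j+1}\|\le g_k$.

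By (S2), the span of $\{q_1,\dots,q_m\}$ is at most the sum in the lemma. By (S3), the span of $I$ exceeds this by at most $2d\cdot4R/d=8R$. ∎

### C.4 Proof of Lemma 11

Every inner gap $k'$ of $I_k$ satisfies $\pi_{k'}\le\rho_{k'}\le\rho_k$. So none of them is $2\rho_k$-marked, and (7) proves property (i).

Now let $k$ be promoted, and suppose that $I_k\not\subseteq B_k$. Both intervals contain $p_k$, so $I_k$ has an inner gap $k'$ with exactly one of its two terminals in $B_k$. Then $B_{k'}$ is a proper ancestor of $B_k$, and one of $A_{k'}^-$ and $A_{k'}^+$ equals $B_k$ or is an ancestor of it. By (8),

$$\rho_{k'}\ge\pi_{k'}\ge\tau_k>\rho_k.$$

This contradicts the choice of the split. Hence $I_k\subseteq B_k$.

It follows that each $p\in I_k^-$ lies in a child of $B_k$ that precedes $A_k^+$. With $b:=b_{A_k^+}$, our ordering gives $h(p)\ge h(b)$. Since $B_k$ supports $A_k^+$,

$$\|(p_k-p)^+\|\le\|p_k-b\|+\|(b-p)^+\|\le4\sigma_k+8\sigma_k.$$

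So every coordinate of $p_k-\bigwedge I_k^-$ is at most $12\sigma_k$. The vector $p_k-\bigwedge I_k$ is the coordinate-wise maximum of this vector and the nonnegative vector $p_k-\bigwedge I_k^+$. By (S1), its norm is at most $12d\sigma_k+\omega(I_k^+)$, which proves property (ii). ∎

### C.5 Proof of Lemma 12

We bound the terms in Lemma 8 for our random merge tree. If $k$ is not promoted, then $\|p_k-\bigwedge I_k\|\le18\pi_k$ by (S1) and Lemma 11(i).

If $k$ is promoted, we use Lemma 11(ii), and it remains to bound $\omega(I_k^+)$. This is zero if $|I_k^+|=1$. Otherwise, $I_k^+=I_{k'}$ for some gap $k'$. We have $\rho_{k'}<\rho_k$, because $k$ is the rightmost inner gap of $I_k$ of maximum rank. There are two cases.

**Case 1: $k'$ is promoted.** Then $\tau_{k'}<\tau_k$, and $p_k\in I_{k'}\subseteq B_{k'}$ by Lemma 11(ii). So $B_{k'}$ lies strictly below $B_k$ on the path from the root to $p_k$. This implies $\tau_{k'}\le\sigma_k$, and hence $\omega(I_k^+)\le18\rho_{k'}\le9\sigma_k$.

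**Case 2: $k'$ is not promoted.** Then $\omega(I_k^+)\le18\pi_{k'}$, and we charge this amount to $k'$. Each gap is charged at most once, since $I_{k'}$ has only one parent.

As $12d+9\le17d$ for $d\ge2$, the cost of the merge tree is at most

$$\Delta+36\sum_{k\text{ not promoted}}\pi_k+17d\sum_{k\text{ promoted}}\sigma_k.\tag{10}$$

We now take expectations. Summing (6) over the powers of two $R\ge d\sigma_k$ shows that gap $k$ is promoted with probability at most $2g_k/(d\sigma_k)$. Its expected contribution to the last term of (10) is therefore at most $34g_k$.

If $k$ is not promoted, then by (8) its priority lies in $[\sigma_k,d\sigma_k)\cup[\tau_k,d\tau_k)$. This set contains at most $2\lceil\log d\rceil$ powers of two. For each such power $R$, inequality (6) gives $R\cdot\Pr[\pi_k=R]\le g_k$. So the expected contribution of $k$ to the middle term is at most $72\lceil\log d\rceil g_k$.

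By Lemma 9, the expected cost is at most

$$\Delta+30\,\bigl(72\lceil\log d\rceil+34\bigr)\,w(\mathcal S),$$

and some choice of the offsets achieves this bound. ∎

## D Missing proofs from Section 5

### D.1 Proof of Corollary 15

We follow [4]. Consider a $d$-separated instance, and translate it so that $(a_1,\dots,a_d)$ is the origin. Let $P$ be the set of all points that occur in the pairs. Each pair $(p,p')$ satisfies $\|p-p'\|=\|p\|+\|p'\|$. So every feasible RSA network for $P$ is feasible for the GMMN instance.

Conversely, take an optimal GMMN network, and form the union of its projections onto all $2^d$ coordinate subspaces. For a pair $(p,p')$, follow the shortest path from $p$ to $p'$, but freeze each coordinate as soon as it is zero. Every coordinate is eventually frozen, so we obtain a shortest path from $p$ to the origin inside this union. The same holds for $p'$. Hence the RSA optimum is at most $2^d$ times the GMMN optimum.

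For fixed $d$, Theorem 13 therefore gives an $O(1)$-approximation for $d$-separated instances. Applying Theorem 14 for $j=d,\dots,1$ completes the proof. ∎

### D.2 Proof of Proposition 16

Let $P$ consist of the $d$ vectors in $\{0,1\}^d$ with exactly one zero. Then $\Delta=d-1$, and all pairwise distances are $2$. The hierarchy has $d$ clusters of scale $1$, $d$ clusters of scale $2$, and a root of scale $4$. The root supports every leaf, so the root and the leaves form a skeleton of weight $d+4$.

Now consider an optimal network, a height $t\in[0,d-1]$, and a point $x\in X_t$. Since $x\in[0,1]^d$, at most $d-t$ of its coordinates are zero. If $x$ lies on the path of the terminal whose $i$-th coordinate is zero, then $x_i=0$. So $x$ lies on at most $d-t$ of the $d$ paths, which gives $|X_t|\ge d/(d-t)$. Therefore,

$$\mathrm{OPT}\ge\int_0^{d-1}\frac{d}{d-t}\,dt=d\ln d.\qquad∎$$
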